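\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{(-\Delta)}
\newcommand{\F}{\mathcal{F}}

\title{Moser functions from dilations and the sharpness of\\
fractional Moser-Trudinger inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Hyder's theorem that the fractional Moser-Trudinger
inequality fails, even under the full $H^{\frac np,p}$-norm, once its integrand is
multiplied by a weight $f(|u|)$ tending to infinity. The test functions are integrals
of the dilates of one bump function, so that their fractional Laplacian is found by a
change of variables. The argument covers all $n\geq1$ and $1<p<\infty$ at once, works
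for every unbounded $f$, and also gives Hyder's sharpness theorem for the inequality
of Lam-Lu.
\end{abstract}

\section{Introduction to the problem}

Let $\Omega\subset\R^n$ be a nonempty open set of finite measure. For $n\ge2$,
functions in $W^{1,n}_0(\Omega)$ may be unbounded, but they are exponentially
integrable. The optimal form of this fact is due to Moser \cite{Moser}:
$$\sup_{u\in W^{1,n}_0(\Omega),\,\|\nabla u\|_{L^n(\Omega)}\leq1}
\int_\Omega e^{\alpha|u|^{\frac n{n-1}}}dx<\infty
\quad\Longleftrightarrow\quad \alpha\leq n|S^{n-1}|^{\frac1{n-1}}.$$
Adams \cite{Adams} extended it to derivatives of any integer order less than $n$, and
Martinazzi \cite{LM} to fractional orders.

We write $\F u=\hat u$ for the unitary Fourier transform. For $s>0$ the operator
$\D^{\frac s2}$ acts on the Schwartz space $\mathcal S(\R^n)$ by
$\D^{\frac s2}u=\F^{-1}(|\xi|^s\hat u)$, and on $L^p(\R^n)$ by duality. For
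$1<p<\infty$ let $p'=\frac p{p-1}$,
$$\tilde H^{s,p}(\Omega):=\left\{u\in L^p(\R^n):\ u=0\text{ outside }\Omega,\
\D^{\frac s2}u\in L^p(\R^n)\right\},$$
and
\begin{equation}\label{alpha}
\alpha_{n,p}:=\frac n{|S^{n-1}|}\,\gamma\Big(\frac np\Big)^{p'},\qquad
\gamma(s):=\frac{2^s\pi^{\frac n2}\Gamma(\frac s2)}{\Gamma(\frac{n-s}2)}.
\end{equation}

\medskip
\noindent\textbf{Theorem A (\cite{LM})}
\emph{For $1<p<\infty$ the quantity
$$\sup_{u\in\tilde H^{\frac np,p}(\Omega),\,\|\D^{\frac n{2p}}u\|_{L^p(\Omega)}\leq1}
\int_\Omega e^{\alpha|u|^{p'}}dx$$
is finite for $\alpha=\alpha_{n,p}$ and infinite for $\alpha>\alpha_{n,p}$.}
\medskip

Martinazzi asked whether, at $\alpha=\alpha_{n,p}$, any additional factor $f(|u|)$
with $f(t)\to\infty$ as $t\to\infty$ already makes the supremum infinite.
Iula-Maalaoui-Martinazzi \cite{IMM} had shown this on an interval, by means of the
Green function. Hyder \cite[Theorem 1.1]{Hyder} settled the question in every
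dimension, and under a stronger constraint on $u$. The purpose of this note is to give
a simpler proof of that theorem, which we obtain in the following form.

\begin{thm}\label{main}
Let $n\geq1$, $1<p<\infty$, and let $\Omega\subset\R^n$ be a nonempty open set of
finite measure. There is $\delta=\delta(n,p,\Omega)>0$ such that every Borel function
$f:[0,\infty)\to[0,\infty)$ satisfies
$$\sup_{u\in\tilde H^{\frac np,p}(\Omega),\
\|u\|^p_{L^p(\Omega)}+\|\D^{\frac n{2p}}u\|^p_{L^p(\R^n)}\leq1}\
\int_\Omega f(|u|)e^{\alpha_{n,p}|u|^{p'}}dx\ \geq\ \delta\sup_{t>0}f(t).$$
In particular, the left-hand side is infinite if $\lim_{t\to\infty}f(t)=\infty$.
\end{thm}

What is needed is a function supported in $\Omega$, equal to $\log\frac1\e$ on a ball
of radius comparable to $\e$, whose energy is the optimal multiple of $\log\frac1\e$
up to a \emph{bounded} error. In \cite{Hyder} it is obtained by cutting off
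$\log\frac1{|x|}$ at the scales $\e$ and $1$. As the operator is nonlocal, the effect
of the cut-offs must then be controlled by singular integral estimates in three
regions, with different cases according to the order. Fontana-Morpurgo
\cite[formula (123)]{FM} reach the corresponding statement on $\R^n$, where there is no
condition on the support, by another route. They work with potentials of compactly
supported densities, corrected by polynomials so as to have vanishing moments.

We use instead the functions
$$v_\e(x)=\int_\e^1\varphi\Big(\frac xt\Big)\frac{dt}t,$$
where $\varphi$ is a fixed radial bump function. They are smooth, compactly supported
and constant near the origin by construction, so that nothing has to be cut off or
corrected. The nonlocal operator is applied only to $\varphi$, and the dependence on
$\e$ is given exactly by the identity \eqref{key} below. Besides scaling we use two
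classical facts: $\D^{\frac s2}\varphi$ decays at infinity, and the Riesz kernel is the
fundamental solution of $\D^{\frac s2}$. Their short proofs are included in the
Appendix.

\medskip

The same functions serve for the following inequality of Lam-Lu on the whole space.
Set
$$\Phi(t):=e^t-\sum_{j=0}^{\lceil p\rceil-2}\frac{t^j}{j!}.$$

\noindent\textbf{Theorem B (\cite{LL})}
\emph{For $1<p<\infty$ and $\tau>0$ the quantity
$$\sup_{u\in\tilde H^{\frac np,p}(\R^n),\,
\|(\tau I-\Delta)^{\frac n{2p}}u\|_{L^p(\R^n)}\leq1}
\int_{\R^n}\Phi(\alpha|u|^{p'})dx$$
is finite for $\alpha=\alpha_{n,p}$ and infinite for $\alpha>\alpha_{n,p}$.}
\medskip

We recover its refinement \cite[Theorem 1.2]{Hyder} without the $L^p$ multiplier
theorem used there.

\begin{thm}\label{bessel}
Let $n$, $p$, $\Omega$ be as in Theorem \ref{main}, let $\tau>0$, and let
$f:[0,\infty)\to[0,\infty)$ be a Borel function with
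$\limsup_{t\to\infty}f(t)=\infty$. Then both
$$\int_\Omega f(|u|)e^{\alpha_{n,p}|u|^{p'}}dx\qquad\text{and}\qquad
\int_{\R^n}f(|u|)\Phi(\alpha_{n,p}|u|^{p'})dx$$
have infinite supremum over the functions $u\in\tilde H^{\frac np,p}(\R^n)$ with
$\|(\tau I-\Delta)^{\frac n{2p}}u\|_{L^p(\R^n)}\leq1$.
\end{thm}

Superposing dilates of a bump function is an old device. Dyadic sums
$\sum_jb_j\varphi(2^jx)$ are the standard extremal functions for critical embeddings
when constants are not tracked, see Triebel \cite{Triebel}. The point here is that the
continuous superposition retains the exact constant, with a bounded error. The
underlying use of the logarithmic radius goes back to Moser \cite{Moser}. Le-Wei
\cite{LW} have recently exploited it for the Gagliardo seminorm, which is a different
energy when $p\neq2$; for the analogue of Theorem \ref{main} in that setting see
\cite{Iula,Sk}. Our last step, from the energy bound to the exponential integral, is
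the usual one, as in \cite{IMM,Hyder}. None of the results quoted above is used in the
proofs.

\section{Moser type functions and proof of Theorems \ref{main}, \ref{bessel}}

Throughout, $\|\cdot\|_p$ is the norm of $L^p(\R^n)$, $0<\e<1$, and
$$s:=\frac np\in(0,n),\qquad L:=\log\frac1\e,\qquad
m:=\frac{\gamma(s)}{|S^{n-1}|},\qquad
A:=|S^{n-1}|m^p=\Big(\frac{\alpha_{n,p}}n\Big)^{p-1},$$
where the last equality is \eqref{alpha}. Constants $C$ never depend on $\e$.

After a translation we have $B_{2\rho}\subset\Omega$ for some $\rho>0$. Fix a radial
function $\varphi\in C_c^\infty(B_{2\rho})$ with $\varphi\geq0$ and $\varphi=1$ on
$B_\rho$, and define
$$v_\e(x):=\int_\e^1\varphi\Big(\frac xt\Big)\frac{dt}t .$$
(With the characteristic function of $B_1$ in place of $\varphi$, this would be
exactly Moser's function $\min\{L,\log^+\frac1{|x|}\}$.) From the definition and
Minkowski's inequality,
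\begin{equation}\label{basic}
v_\e\in C_c^\infty(\Omega),\qquad v_\e=L\ \text{ on }B_{\rho\e},\qquad
\|v_\e\|_p\leq\|\varphi\|_p\int_0^1t^s\frac{dt}t=\frac{\|\varphi\|_p}s .
\end{equation}
The energy of $v_\e$ obeys the same bound as in \cite[Proposition 2.1]{Hyder}.

\begin{prop}\label{prop1}
We have $\|\D^{\frac s2}v_\e\|_p^p\leq AL+C$.
\end{prop}

\begin{proof}
Since $\varphi$ is radial, we can write $\D^{\frac s2}\varphi(x)=\psi(|x|)$. By Lemmas
\ref{decay} and \ref{riesz} in the Appendix,
\begin{equation}\label{psi}
|\psi(z)|\leq C(1+z)^{-n},\qquad \int_0^\infty\psi(z)z^{s-1}dz=m.
\end{equation}
Let $r=|x|>0$. Scaling and the substitution $z=r/t$ give
\begin{equation}\label{key}
r^s\D^{\frac s2}v_\e(x)=\int_\e^1\Big(\frac rt\Big)^s\psi\Big(\frac rt\Big)\frac{dt}t
=\int_r^{r/\e}\psi(z)z^{s-1}dz .
\end{equation}
The right-hand side equals $m\chi_{(\e,1]}(r)+R_\e(r)$, where
$$R_\e(r):=E(r/\e)-E(r),\qquad
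E(r):=\int_0^r\psi(z)z^{s-1}dz-m\chi_{(1,\infty)}(r).$$
By \eqref{psi}, $|E(r)|\leq Cr^s$ for $r\leq1$ and $|E(r)|\leq Cr^{s-n}$ for $r>1$.
Thus $E$ is bounded, and integrable for the dilation invariant measure $\frac{dr}r$.
Consequently
\begin{equation}\label{rem}
\sup_{r>0}|R_\e(r)|+\int_0^\infty|R_\e(r)|\frac{dr}r\leq C.
\end{equation}
Since $sp=n$ and $y\mapsto|y|^p$ is Lipschitz on bounded sets, polar coordinates
yield
\begin{equation}\label{energy}
\begin{split}
\|\D^{\frac s2}v_\e\|_p^p
&=|S^{n-1}|\int_0^\infty\big|m\chi_{(\e,1]}+R_\e\big|^p\frac{dr}r\\
&\leq|S^{n-1}|\int_0^\infty\big(m^p\chi_{(\e,1]}+C|R_\e|\big)\frac{dr}r\leq AL+C,
\end{split}
\end{equation}
as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \eqref{basic} and Proposition \ref{prop1} there is $C_0>0$ such that
$$\|v_\e\|_p^p+\|\D^{\frac s2}v_\e\|_p^p\leq A(L+C_0)\qquad\text{for all }\e\in(0,1).$$
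Hence $u_\e:=(A(L+C_0))^{-\frac1p}v_\e$ is admissible. On $B_{\rho\e}$ it has the
constant value $h_\e:=(A(L+C_0))^{-\frac1p}L$, and by Bernoulli's inequality
$$\alpha_{n,p}h_\e^{p'}=nL\Big(1+\frac{C_0}L\Big)^{-\frac1{p-1}}
\geq nL-\frac{nC_0}{p-1}.$$
As $|B_{\rho\e}|=|B_\rho|e^{-nL}$, we obtain
\begin{equation}\label{lower}
\int_{B_{\rho\e}}f(|u_\e|)e^{\alpha_{n,p}|u_\e|^{p'}}dx\geq\delta f(h_\e),\qquad
\delta:=|B_\rho|e^{-\frac{nC_0}{p-1}}.
\end{equation}
This proves the theorem, because $h_\e$ takes every value in $(0,\infty)$ as $\e$
ranges over $(0,1)$.
\end{proof}

The operator in Theorem \ref{bessel} is not homogeneous, but this only adds to
\eqref{key} a second remainder satisfying \eqref{rem}.

\begin{prop}\label{prop2}
For each $\tau>0$ we have $\|(\tau I-\Delta)^{\frac s2}v_\e\|_p^p\leq AL+C$.
\end{prop}

\begin{proof}
Fix $0<\theta<\min\{1,s\}$, and for $0\leq a\leq\sqrt\tau$ set
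$$M_a(\xi):=(a^2+|\xi|^2)^{\frac s2}-|\xi|^s,\qquad
w_a(|x|):=\F^{-1}(M_a\hat\varphi)(x).$$
The function $|(a,\xi)|^s$ is smooth and homogeneous of degree $s$ on
$\R^{n+1}\setminus\{0\}$. So for $0<a\leq\sqrt\tau$, $\xi\neq0$ and $0\leq j\leq n$,
$$|\partial_a\partial_{\xi_1}^jM_a(\xi)|\leq C|(a,\xi)|^{s-1-j}
\leq Ca^{\theta-1}|(a,\xi)|^{s-\theta-j}
\leq Ca^{\theta-1}\big(1+|\xi|^{s-\theta-j}\big).$$
We integrate in $a$, starting from $M_0=0$, and apply Lemma \ref{decay} with
$\sigma=s-\theta$. This gives $|w_a(z)|\leq Ca^\theta(1+z)^{-n}$.

By scaling, $(\tau I-\Delta)^{\frac s2}-\D^{\frac s2}$ maps $\varphi(\cdot/t)$ to
$t^{-s}w_{t\sqrt\tau}(|\cdot|/t)$. Therefore, with $r=|x|$,
$$r^s(\tau I-\Delta)^{\frac s2}v_\e(x)=m\chi_{(\e,1]}(r)+R_\e(r)+\tilde R_\e(r),$$
where
$$|\tilde R_\e(r)|
=\left|\int_\e^1\Big(\frac rt\Big)^sw_{t\sqrt\tau}\Big(\frac rt\Big)\frac{dt}t\right|
\leq C\int_0^1k\Big(\frac rt\Big)t^{\theta-1}dt,\qquad k(z):=\frac{z^s}{(1+z)^n}.$$
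Since $k$ is bounded and integrable for $\frac{dz}z$, the bound \eqref{rem} holds for
$\tilde R_\e$ too. The computation \eqref{energy}, with $R_\e+\tilde R_\e$ in place of
$R_\e$, ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bessel}]
Choose $C_0>0$ with $\|(\tau I-\Delta)^{\frac s2}v_\e\|_p^p\leq A(L+C_0)$, and define
$u_\e$ and $h_\e$ as before. Then $u_\e$ is admissible and \eqref{lower} holds. Taking
$\e_j$ such that $h_{\e_j}\to\infty$ and $f(h_{\e_j})\to\infty$, we see that the first
supremum is infinite. So is the second, since $\Phi\geq0$ on $[0,\infty)$ and
$\Phi(t)\geq\frac12e^t$ for large $t$.
\end{proof}

\appendix
\section{Appendix}

We prove here the two standard facts used in \eqref{psi}. In both lemmas
$\varphi\in\mathcal S(\R^n)$ is radial.

\begin{lem}[Decay]\label{decay}
Let $M$ be a radial function, continuous on $\R^n$ and smooth away from $0$. Suppose
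that for some $\sigma,K>0$
$$|\partial_{\xi_1}^jM(\xi)|\leq K\big(1+|\xi|^{\sigma-j}\big),\qquad
\xi\neq0,\quad 0\leq j\leq n.$$
Then $|\F^{-1}(M\hat\varphi)(x)|\leq CK(1+|x|)^{-n}$ with $C=C(n,\sigma,\varphi)$.
This applies in particular to $M(\xi)=|\xi|^s$, with $\sigma=s>0$.
\end{lem}

\begin{proof}
Let $g=M\hat\varphi$. As $\sigma-j>-n$, Leibniz' rule gives
$\|\partial_{\xi_1}^jg\|_1\leq CK$ for $0\leq j\leq n$. By symmetry we may take
$x=|x|e_1$, and $n$ integrations by parts in $\xi_1$ give
$$(1+|x|^n)\,|\F^{-1}g(x)|\leq\|g\|_1+\|\partial_{\xi_1}^ng\|_1\leq CK.$$
The origin produces no boundary term: for $n\geq2$ almost every line parallel to $e_1$
avoids it, and for $n=1$ we integrate by parts only once and $g$ is continuous.
\end{proof}

\begin{lem}[Riesz's formula]\label{riesz}
For $0<s<n$ and $\gamma(s)$ as in \eqref{alpha},
$$\int_{\R^n}|x|^{s-n}\D^{\frac s2}\varphi(x)\,dx=\gamma(s)\varphi(0).$$
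\end{lem}

\begin{proof}
We follow the classical argument with Gaussians, cf.\ \cite[Theorem 5.9]{Lieb}. For
$\lambda>0$, Parseval's identity gives
$$\int_{\R^n}e^{-\lambda|x|^2}\D^{\frac s2}\varphi(x)\,dx
=(2\lambda)^{-\frac n2}\int_{\R^n}e^{-\frac{|\xi|^2}{4\lambda}}|\xi|^s
\hat\varphi(\xi)\,d\xi.$$
Multiply by $\lambda^{\frac{n-s}2-1}$ and integrate over $\lambda\in(0,\infty)$.
Fubini's theorem applies because $\hat\varphi$ and, by Lemma \ref{decay},
$|x|^{s-n}\D^{\frac s2}\varphi$ are integrable. The result is
$$\Gamma\Big(\frac{n-s}2\Big)\int_{\R^n}|x|^{s-n}\D^{\frac s2}\varphi\,dx
=2^{s-\frac n2}\Gamma\Big(\frac s2\Big)\int_{\R^n}\hat\varphi\,d\xi
=2^s\pi^{\frac n2}\Gamma\Big(\frac s2\Big)\varphi(0),$$
which is the stated formula.
\end{proof}

\end{document}
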